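\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\LL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fpb}{\overline{\mathfrak p}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fqb}{\overline{\mathfrak q}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}

\newtheorem*{mainA}{Theorem 4.4}
\newtheorem*{mainB}{Theorem 5.2}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
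\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Prime divisors of Tate-Shafarevich groups]{On the prime divisors of Tate-Shafarevich groups in towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with complex multiplication, defined over its field of multiplication $K$, and let $p$ be an odd prime of good ordinary reduction. We prove that infinitely many primes occur as orders of elements in the Tate-Shafarevich groups of $E$ over the division fields $K(E[p^n])$. This already happens in the $\Z_p$-extension of $K$ ramified at a single prime, where the $n$-th layer carries an element of prime order $\ell\equiv\pm1\pmod{p^{n-c}}$. The result is the analog of a theorem of Washington on the class groups of cyclotomic fields. We also prove a version for cyclotomic $\Z_p$-extensions which allows supersingular primes.
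\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an imaginary quadratic field and let $E$ be an elliptic curve over $K$ with complex multiplication by $\OK$, so that $K$ has class number one. Let $p$ be an odd prime which splits as $\fp\fpb$ in $K$ and above which $E$ has good reduction. Up to isogeny, this setting includes every CM elliptic curve over $\Q$ and every odd prime of good ordinary reduction. We write $K_\infty$ for the $\Z_p$-extension of $K$ unramified outside $\fp$, and $K_n$ for its layer of degree $p^n$.

Which theorems on ideal class groups have counterparts for abelian varieties? Gonz\'alez-Avil\'es \cite{GA} has argued that the group to consider is the N\'eron class group, a quotient of the sum of the local component groups, rather than the Tate-Shafarevich group. Towers of fields provide a test. In the cyclotomic $\Z_p$-extension of an imaginary abelian field, Washington proved that the $\ell$-part of the class number is bounded for each $\ell\ne p$ \cite{W2}, and that nevertheless infinitely many primes divide the class numbers of the layers \cite{W1}. The N\'eron class groups of $E$ cannot have the second property, since they are killed by $12$ over every extension of $K$.

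For Selmer and Tate-Shafarevich groups, an analog of the first property was obtained in $K_\infty$, for suitable $\ell$, by Lamplugh \cite{La}. See \cite{Hi,Fi} for anticyclotomic towers. To our knowledge the second property has not been established for any elliptic curve in any $\Z_p$-extension. Washington's proof uses a lower bound for relative class numbers, which comes from lower bounds for $L$-values at the edge of the critical strip. No comparable bound is known for nonzero central values, and the Brauer-Siegel theorem for abelian varieties is open (cf.\ \cite{Hin}). The purpose of this paper is to prove the second property without such a bound.

\begin{mainA}
There exists an integer $c$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] $\Sha(E/K_n)$ contains an element of prime order $\ell\equiv\pm1\pmod{p^{n-c}}$.
\item[(b)] $\Sha(E/K(E[p^n]))$ contains a direct sum of $p^{n-c}$ cyclic groups, each of prime order congruent to $\pm1$ modulo $p^{n-c}$.
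\end{enumerate}
In particular, $\varinjlim\Sha(E/K_n)$ and $\varinjlim\Sha(E/K(E[p^n]))$ have infinitely many nonzero primary components.
\end{mainA}

No hypothesis is made on the rank of $E$ or on the finiteness of any Tate-Shafarevich group. Part (b) exhibits a subgroup of order prime to $p$ whose order has logarithm $\gg np^n$.

Elements of a given prime order $\ell$ in Tate-Shafarevich groups of elliptic curves were constructed by Kloosterman \cite{Kl}, Matsuno \cite{Ma} and Clark and Sharif \cite{CS}. In those constructions the field is chosen in terms of $\ell$: either its degree is divisible by $\ell$, or an $\ell$-isogeny is defined over it. In a fixed tower, growth caused by isogenies was found in \cite{DD}, but it involves only the primes dividing the degree of the isogeny. In Theorem 4.4 both the curve and the tower are fixed, and the primes $\ell$ divide neither the degrees nor the discriminants of the fields.

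Our second result concerns cyclotomic $\Z_p$-extensions and allows supersingular reduction. For an elliptic curve over $\Q$ and an even primitive Dirichlet character $\chi$, let $S(\chi)$ be the algebraic part of $L(E,\overline\chi,1)$, defined in \eqref{birch}.

\begin{mainB}
Let $E$ be any elliptic curve over $\Q$ and let $r$ be an odd prime of good reduction. For all but finitely many primes $p\equiv1\pmod r$ with $a_p(E)\ne1$, there exist a real abelian field $F$ and an integer $c$ with the following property. Let $F_n$ be the $n$-th layer of the cyclotomic $\Z_p$-extension of $F$. For all sufficiently large $n$ there is a prime $\ell$ with $\ell^{p-1}\equiv1\pmod{p^{n-c}}$ such that
\begin{enumerate}
\item[(a)] for some character $\chi$ of $\Gal(F_n/\Q)$, the number $S(\chi)$ is nonzero and divisible by a prime above $\ell$;
\item[(b)] if $E$ has complex multiplication, $\Sha(E/F_n)$ contains an element of order $\ell$.
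\end{enumerate}
\end{mainB}

The primes with $a_p=1$ have density zero. Letting $r$ vary, we see that the conclusion holds for a set of primes $p$ of density one.

We now describe the method. A suitable quotient $\rho$ of twisted $L$-values lies in $K(\mu_{p^n})$, and the $p$-adic $L$-functions determine it approximately at the two places above $p$. Up to negligible factors, $\rho$ is close to $1$ at $\fp$ and close to a root of unity of large order at $\fpb$. Hence the Hilbert symbols of $\rho$ with a generator of $\fp$ have a nontrivial product over these two places. By reciprocity some tame symbol is nontrivial. This can only occur at a prime which appears in $\rho$ and lies above an $\ell$ satisfying the congruence of Theorem 4.4. The Birch and Swinnerton-Dyer formula of Burungale and Flach \cite{BF}, which extends work of Rubin \cite{Ru}, then gives an element of order $\ell$.

The principle that algebraic constraints on twisted $L$-values can force Tate-Shafarevich groups to be nontrivial was used, conditionally and for one field at a time, by Dokchitser, Evans and Wiersema \cite{DEW}. The use of Brumer's theorem in Section 5 is modeled on the work of Greenberg and Gross on trivial zeros (see \cite{Gr}).

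\begin{remark}
We do not prove that infinitely many primes occur in the Tate-Shafarevich groups of elliptic curves over $\Q$ itself. That question, recalled in \cite{X}, remains open.
\end{remark}

\section{Preliminaries}

We regard $\Qb$ as a subfield of $\C$ and set $\zeta_n=e^{2\pi i/p^n}$ and $\lambda_n=\zeta_n-1$. We fix a compatible system of primitive $p^n$-th roots of unity in $\C_p$, also written $\zeta_n$. All embeddings $\Qb\to\C_p$ are required to send $\zeta_n$ to $\zeta_n$. Let $Q_n=\Q_p(\zeta_n)$, and let $N_{n/i}$ be the norm from $Q_n$ to $Q_i$. The $p$-adic logarithm is normalized by $\log p=0$.

Given positive integers $C$ and $n\ge 2C$, and $x,y\in\C_p^\times$, we write
\[
x\sim y\qquad\text{if}\qquad x/y=\kappa(1+z)\ \text{ with }\ \kappa\in Q_{n-C}^\times,\quad |z|\le|\lambda_n|^C .
\]
This is an equivalence relation compatible with products. The values of $C$ and $n$ will be clear from the context.

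Let $1\le j\le n$. For $x\in Q_n^\times$ and $b\in\Q_p^\times$, write the Hilbert symbol of order $p^j$ of the field $Q_n$ as $(x,b)=\zeta_j^{[x,b]}$, with $[x,b]\in\Z/p^j$. Since $b\in\Q_p$, the symbol of $x$ and $b$ in $Q_n$ equals the symbol of $N_{n/i}x$ and $b$ in $Q_i$ whenever $j\le i\le n$.

\begin{lemma}\label{local}
Let $C\ge p^{2j}$, $n\ge2C$ and $b\in\Q_p^\times$.
\begin{enumerate}
\item[(i)] If $x,y\in Q_n^\times$ and $x\sim y$, then $[x,b]=[y,b]$.
\item[(ii)] $[\zeta_n,b]=\pm(1-\frac1p)\log b$.
\item[(iii)] Assume that $p\ge5$ and $b\in\Z_p^\times$. Let $f\in\Z_p[X]$ satisfy $f(1)\in\Z_p^\times$ and $\prod_{\zeta^p=1}f(\zeta X)=f(X^p)$. Then
\[
[f(\zeta_n),b]=\pm\Big(1-\frac1p\Big)\frac{f'(1)}{f(1)}\log b .
\]
\end{enumerate}
The sign depends only on the normalization of the Hilbert symbol.
\end{lemma}

\begin{proof}
(i) If $\kappa\in Q_{n-C}^\times$, then $N_{n/n-j}\kappa=\kappa^{p^j}$, so $[\kappa,b]=0$. It remains to treat $x\in1+\lambda_n^{B}\Z_p[\zeta_n]$, where $B=p^{2j}$.

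The group $\Gal(Q_{i+1}/Q_i)$ acts trivially on $\Z_p[\zeta_{i+1}]/\lambda_1$. Hence $N_{i+1/i}$ is congruent to the $p$-th power map modulo $\lambda_1$. For $i\ge2j+1$ the element $\lambda_i^B$ divides $\lambda_1$, so $N_{i+1/i}$ maps $1+\lambda_{i+1}^B\Z_p[\zeta_{i+1}]$ into $1+\lambda_i^B\Z_p[\zeta_i]$. Therefore $N_{n/2j+1}x\equiv1\pmod{\lambda_1}$.

Next let $i\geq 1$, let $\mathfrak a\subset\lambda_1\Z_p[\zeta_i]$ be an ideal and let $z\in\mathfrak a\Z_p[\zeta_{i+1}]$. Then $N_{i+1/i}(1+z)-1$ is the sum of $N_{i+1/i}z\in\mathfrak a^p\subset p\mathfrak a$ and of traces of elements of $\mathfrak a\Z_p[\zeta_{i+1}]$. These traces also lie in $p\mathfrak a$. Applying this $j+1$ times gives $N_{n/j}x\equiv1\pmod{p^{j+1}}$. Thus $N_{n/j}x$ is a $p^j$-th power in $Q_j$, and $[x,b]=0$.

(ii) We have $N_{n/j}\zeta_n=\zeta_j$, and the Artin-Hasse formula gives the exponent $\pm p^{-j}\Tr_{Q_j/\Q_p}\log b$.

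(iii) We have $N_{n/j}f(\zeta_n)=f(\zeta_j)$, and we may assume that $b\equiv1\pmod p$. Iwasawa's explicit formula \cite{Iw} applies, since $p\ge5$, and gives the exponent
\[
\pm p^{-j}\log b\cdot\Tr_{Q_j/\Q_p}\big(\zeta_jf'(\zeta_j)/f(\zeta_j)\big).
\]
The hypothesis on $f$ implies that $\sum_{\zeta^{p^i}=1}\zeta f'(\zeta)/f(\zeta)=p^if'(1)/f(1)$ for all $i\geq0$. So the trace equals $(p^j-p^{j-1})f'(1)/f(1)$.
\end{proof}

Let $k$ be a number field in which $p$ splits completely. For each place $v\mid p$ of $k$ we choose an embedding $\iota_v\colon\Qb\to\C_p$ inducing $v$. There is a unique place of $k(\zeta_n)$ above $v$, and $\iota_v$ identifies its completion with $Q_n$.

\begin{proposition}\label{global}
Let $\beta\in k^\times$ be a unit outside $p$, and let $x\in k(\zeta_n)^\times$. Assume that $\sum_{v\mid p}[\iota_vx,\iota_v\beta]\ne0$ in $\Z/p^j$. Then there is a prime $\fl\nmid p$ of $k(\zeta_n)$ such that $\ord_\fl x\ne0$ and the prime of $k$ below $\fl$ has norm congruent to $1$ modulo $p^{n-j+1}$.
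\end{proposition}

\begin{proof}
The field $k(\zeta_n)$ has no real place. By the product formula, the Hilbert symbol of order $p^j$ of $x$ and $\beta$ is nontrivial at some $\fl\nmid p$. This tame symbol is congruent modulo $\fl$ to $\beta^{\pm\ord_\fl(x)(N\fl-1)/p^j}$. Hence $\ord_\fl x\ne0$. Since $p^n$ divides $N\fl-1$, the order of $\beta$ modulo $\fl$ must be divisible by $p^{n-j+1}$. Finally, the residue of $\beta$ lies in the residue field of $k$.
\end{proof}

\begin{corollary}\label{criterion}
Let $0\ne a\in\Z_p$. There exists $C$ with the following property. If $n\ge2C$ and $x\in K(\zeta_n)^\times$ satisfies
\[
\iota_\fp x\sim1\qquad\text{and}\qquad\iota_{\fpb}x\sim\zeta_n^a,
\]
then $\ord_\fl x\ne0$ for some prime $\fl$ above a prime number $\ell\equiv\pm1\pmod{p^{n-C}}$.
\end{corollary}

\begin{proof}
Let $\beta$ generate $\fp$. Then $\iota_{\fpb}\beta$ is a unit of infinite order, so $a(1-\frac1p)\log\iota_{\fpb}\beta$ is nonzero modulo $p^j$ for some $j$. Take $C=p^{2j}$. By Lemma \ref{local}(i) and (ii), Proposition \ref{global} applies with $k=K$. The prime below $\fl$ has norm $\ell$ or $\ell^2$, and $p$ is odd.
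\end{proof}

For a character $\omega$ of $\Z_p^\times$ of conductor $p^m$, set $\tau(\omega)=\sum_{x\in(\Z/p^m)^\times}\omega(x)\zeta_m^x$. Let $U_n=\{1+ip^n:0\le i<p\}$. The next lemma follows from Odoni's evaluation of Gauss sums \cite{Od}, which we recall in the proof.

\begin{lemma}\label{gauss}
Let $\omega$ have order $p^{n+1}$, where $n\ge3$. Then the $4p^2$-th power of $\tau(\omega^p)^{-1}\prod_{u\in U_n}\tau(\omega^u)$ is a power of $p$.
\end{lemma}

\begin{proof}
First let $\omega$ be any character of $p$-power order and conductor $p^m$ with $m\ge4$. Choose $b\in\Z_p^\times$ such that $\omega(x)=\zeta_m^{-b\log x}$ on $1+p\Z_p$, and put $h=\lfloor m/2\rfloor$. In $\tau(\omega)=\omega(b)\sum_x\omega(x)\zeta_m^{bx}$, the sum over a coset of $1+p^{m-h}\Z_p$ vanishes unless $x\equiv1\pmod{p^h}$. For $z\in p^h\Z_p$ we have $z-\log(1+z)\equiv z^2/2\pmod{p^m}$. Hence
\[
\tau(\omega)=w(\omega)\sum_{z\in p^h\Z/p^m\Z}\zeta_m^{bz^2/2},\qquad w(\omega)=\omega(b)\zeta_m^b,
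\]
and the square of the last sum is $\pm p^m$.

Now let $m=n+2$. For $\omega^p$ we may use the same $b$, so $w(\omega^p)=w(\omega)^p$. For $\omega^u$ we may use $ub$, so $w(\omega^u)=\omega(u)^uw(\omega)^u$. Since $u\equiv1\pmod{p^{m-2}}$, this differs from $w(\omega)$ by a $p^2$-th root of unity. The lemma follows.
\end{proof}

\section{$L$-values and Tate-Shafarevich groups}

Let $d_K$ be the discriminant of $K$, let $\psi$ be the Hecke character of $E$ and let $\ff$ be its conductor. Let $\Omega\OK$ be the period lattice of a N\'eron differential of $E$. We identify characters of finite order of $G_K=\Gal(\Qb/K)$ with ray class characters by means of arithmetic Frobenius elements. If such a character $\chi$ has conductor $\ff_\chi$ prime to $\ff$, we set
\[
\LL(\chi)=L(\overline{\psi\chi},1)/\Omega .
\]
The following facts are classical.

\begin{lemma}\label{damerell}
The number $\LL(\chi)$ is algebraic, and $\LL(\chi)^\sigma=\chi^\sigma(\sigma)\LL(\chi^\sigma)$ for all $\sigma\in G_K$, where $\chi^\sigma=\sigma\circ\chi$. It is integral at all primes not dividing $6N(\ff\ff_\chi)$.
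\end{lemma}

\begin{proof}
Let $m$ generate $\ff\ff_\chi$, let $K(m)$ be the ray class field and put $z=\Omega/m$. Let $E_1$ be the Eisenstein-Kronecker function of weight one of the lattice $\Omega\OK$. By \cite[II.3.3 and II.3.5]{dS}, we have $E_1(z)\in K(m)$ and
\[
\LL(\chi)=m^{-1}\sum_{\gamma\in\Gal(K(m)/K)}\chi(\gamma)^{-1}E_1(z)^\gamma .
\]
This gives the first assertion.

The function $E_1$ is odd and periodic. If $z_1+z_2+z_3=0$ and no $z_i$ is a period, then $(\sum_iE_1(z_i))^2=\sum_i\wp(z_i)$. Let $M$ be the order of $z$ modulo periods; it divides $N(\ff\ff_\chi)$. For $0<i<M$ the numbers $\wp(iz)$ are integral outside $6N(\ff\ff_\chi)$. By induction on $i$, so are the numbers $E_1(iz)-iE_1(z)$. Taking $i=M-1$ shows that $ME_1(z)$ is integral outside $6N(\ff\ff_\chi)$.
\end{proof}

We will use the following theorem of Burungale and Flach \cite[Theorem 1.2 and the corollary after it]{BF}. Let $A$ be an abelian variety over $K$ such that $\operatorname{End}_KA$ is the ring of integers of a CM field of degree $2\dim A$. If $L(A/K,1)\ne0$, then $A(K)$ and $\Sha(A/K)$ are finite, and
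\begin{equation}\label{bsd}
\frac{L(A/K,1)}{\Omega(A)}=\frac{\#\Sha(A/K)\prod_vc_v(A)}{\#A(K)\,\#A^\vee(K)} .
\end{equation}
Here $\Omega(A)$ is the Birch and Swinnerton-Dyer period and the $c_v(A)$ are the Tamagawa numbers.

\begin{proposition}\label{sha}
Let $\chi$ have conductor prime to $\ff$ and order $d>1$ prime to $d_K$, and let $K_\chi$ be the cyclic field that it cuts out. Let $\ell\nmid6dd_KN(\ff\ff_\chi)$ be a prime number. Assume that $\LL(\chi)$ is nonzero and is not a unit at some prime above $\ell$. Then $\Sha(E/K_\chi)$ contains an element of order $\ell$ which is killed by $\Phi_d(\gamma)$, where $\gamma$ generates $\Gal(K_\chi/K)$ and $\Phi_d$ is the cyclotomic polynomial.
\end{proposition}

\begin{proof}
Let $G=\Gal(K_\chi/K)$ and let $I\subset\Z[G]$ be the annihilator of $\Phi_d(\gamma)$. Consider the abelian subvariety $A=I\otimes E$ of the Weil restriction $R=\Z[G]\otimes E$ of $E_{K_\chi}$. Over $K_\chi$ it is isomorphic to $E^g$, where $g=[\Q(\mu_d):\Q]$. There is a homomorphism $R\to A$ whose restriction to $A$ is multiplication by $d$. Since $I$ is an invertible $\Z[\mu_d]$-module, $\operatorname{End}_KA=\OK\otimes\Z[\mu_d]$. This is the ring of integers of $K(\mu_d)$, because $d$ is prime to $d_K$.

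We have $L(A/K,1)=|\Omega|^{2g}\prod_{\chi'}|\LL(\chi')|^2$, where $\chi'$ runs over the $g$ faithful characters of $G$. These are conjugate over $K$. By Lemma \ref{damerell}, the product is nonzero and all of its factors are integral above $\ell$. So the product has positive valuation at some prime above $\ell$.

The extension $K_\chi/K$ is unramified above $\ell$. Hence the isomorphism $A\simeq E^g$ identifies the N\'eron differentials there, and $\Omega(A)/|\Omega|^{2g}$ is an algebraic number which is a unit above $\ell$. Thus $\ell$ divides the numerator on the right of \eqref{bsd}.

The $\ell$-part of $c_v(A)$ divides $c_v(R)=\prod_{w\mid v}c_w(E/K_\chi)$. Each $c_w(E/K_\chi)$ is at most $4$, since $E$ has potentially good reduction. Therefore $\Sha(A/K)[\ell]\ne0$. This group injects into $\Sha(R/K)=\Sha(E/K_\chi)$, and it is killed by $\Phi_d(\gamma)$.
\end{proof}

Let $\Gamma$ be the Galois group of the $\Z_p^2$-extension of $K$. For $\fq\in\{\fp,\fpb\}$, let $\rec_\fq\colon\Q_p^\times\to\Gamma$ be the local reciprocity map, sending uniformizers to arithmetic Frobenius elements, and let $I_\fq\subset\Gamma$ be the inertia group. Since $K$ has class number one and $p\nmid\#\OK^\times$, we have $\Gamma=I_\fp\times I_{\fpb}$, and $\rec_\fq$ maps $1+p\Z_p$ isomorphically onto $I_\fq$.

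For a character $\chi$ of $\Gamma$ of finite order, put $\chi_\fq=\chi\circ\rec_\fq$. If $\chi_\fq$ has conductor $p^m$ with $m\ge1$, set
\begin{equation}\label{G}
G_\fq(\chi)=\big(\psi(\fq)\chi_\fq(p)/p\big)^m\,\tau(\chi_\fq^{-1}).
\end{equation}
If $\chi_\fq$ is unramified, set $G_\fq(\chi)=1$. Further, set
\[
e_\fq(\chi)=\big(1-\psi\chi(\fq)/p\big)\big(1-\psi\chi(\fqb)^{-1}\big),
\]
where a factor is omitted if $\chi$ is ramified at the corresponding prime. Let $D$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, and let $\varphi$ be its Frobenius automorphism.

\begin{theorem}[Katz \cite{Ka}, de Shalit {\cite[II.4.14]{dS}}]\label{katz}
For $\fq\in\{\fp,\fpb\}$ there exists $\mathcal F_\fq\in D[[\Gamma]]\otimes\Q$ such that
\begin{equation}\label{interp}
\mathcal F_\fq(\chi)=\iota_\fq\big(G_\fq(\chi)\,e_\fq(\chi)\,\LL(\chi)\big)
\end{equation}
for every character $\chi$ of $\Gamma$ of finite order. The image of $\mathcal F_\fq$ in $D[[\Gamma/I_{\fqb}]]\otimes\Q$ is nonzero.
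\end{theorem}

In the notation of \cite{dS}, $\mathcal F_\fq$ is the image on $\Gamma$ of the measure $\Omega_p^{-1}\psi\,d\mu(\ff\fqb^\infty)$, and \eqref{G} is the sum $G(\psi\chi)$ written by means of local reciprocity. For the last assertion, take $k\ge3$ with $k\equiv1$ modulo $(p-1)\#\OK^\times$. The $\fq$-adic character attached to $\psi^{k-1}$ factors through $\Gamma/I_{\fqb}$. By the same theorem of \cite{dS}, the value of $\mathcal F_\fq$ there is a nonzero multiple of the absolutely convergent Euler product $L(\overline\psi^k,k)$.

\section{Proof of the main theorem}

\begin{lemma}\label{series}
Fix a positive integer $C$.
\begin{enumerate}
\item[(i)] Let $0\ne f\in D[[X]]\otimes\Q$. For all sufficiently large $n$,
\[
\prod_{u\in U_n}f(\zeta_{n+1}^u-1)\sim f^\varphi(\lambda_n).
\]
\item[(ii)] Let $0\ne \mathcal F\in D[[X,Y]]\otimes\Q$. There exist $g\in D[[X]]$ and $c_0\ge C$ such that $\mathcal F(\lambda_n,\xi-1)\sim g(\lambda_n)$ for every root of unity $\xi$ of order $p^e$ with $c_0\le e\le n-c_0$.
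\end{enumerate}
In particular, all of these values are nonzero.
\end{lemma}

\begin{proof}
Since $p\sim1$, we may assume that $f$ and $\mathcal F$ have coefficients in $D$ and are nonzero modulo $p$. Normalize the valuation by $v(\lambda_n)=1$.

(i) Modulo $\lambda_1$, the product is congruent to $f(\lambda_{n+1})^p$, and hence to $f^\varphi(\lambda_n)$. For large $n$, the valuation of $f^\varphi(\lambda_n)$ is the Weierstrass degree of $f$, whereas $v(\lambda_1)=p^{n-1}$.

(ii) Write $\mathcal F=Y^\alpha g(X)+Y^{\alpha+1}h_1+ph_2$, where $g$ is nonzero modulo $p$ and $h_1,h_2\in D[[X,Y]]$. Let $b$ be the Weierstrass degree of $g$. Choose $c_0\ge C$ with $p^{c_0-1}\ge\alpha+b+C$. Then $v(g(\lambda_n))=b$ and $v(\xi-1)=p^{n-e}\ge b+C$. Moreover $(\xi-1)^{\alpha+1}$ divides $p$. Hence $\mathcal F(\lambda_n,\xi-1)=(\xi-1)^\alpha g(\lambda_n)(1+z)$ with $v(z)\ge C$. Finally, $\xi\in Q_{n-C}$.
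\end{proof}

Fix generators $\gamma$ of $I_\fp$ and $\gamma'$ of $I_{\fpb}$, and identify $D[[\Gamma]]$ with $D[[X,Y]]$ by $X=\gamma-1$ and $Y=\gamma'-1$. Define $t\colon\Gamma\to\Z_p$ by $t(\gamma)=1$ and $t(\gamma')=0$. The character $\chi_n=\zeta_n^t$ has conductor $\fp^{n+1}$ and cuts out $K_n$. Put
\[
a_\fq=t(\rec_\fq p),\qquad a=a_{\fpb},
\]
so that $\chi_n(\fpb)=\zeta_n^a$. If $\overline\pi$ generates $\fpb$, global reciprocity gives $a=-t(\rec_\fp\overline\pi)$. Since $\overline\pi$ is a unit of infinite order at $\fp$, we have $a\ne0$.

\begin{proposition}\label{line}
There exists $C$ such that, for all sufficiently large $n$, one of the numbers $\LL(\chi_n)$ and $\LL(\chi_{n+1}^u)$, $u\in U_n$, is nonzero and is not a unit at some prime above a prime number $\ell\equiv\pm1\pmod{p^{n-C}}$.
\end{proposition}

\begin{proof}
Let $C$ be the constant of Corollary \ref{criterion} for the element $4p^2a$. Put $f_\fq(X)=\mathcal F_\fq(X,0)$. By Theorem \ref{katz}, $f_\fp\ne0$. So $\LL(\zeta^t)\ne0$ for all but finitely many $\zeta\in\mu_{p^\infty}$. The factors $G_\fq(\chi)$ and $e_\fq(\chi)$ never vanish, so $f_{\fpb}\ne0$ as well. For large $n$ we may therefore define
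\[
\rho=\LL(\chi_n)^{-1}\prod_{u\in U_n}\LL(\chi_{n+1}^u).
\]
As $p$ is odd, $\prod_u\chi_{n+1}^u=\chi_n$. An automorphism of $\Qb$ over $K(\zeta_n)$ permutes the characters $\chi_{n+1}^u$. Hence Lemma \ref{damerell} shows that $\rho\in K(\zeta_n)^\times$.

We compute $\iota_\fq\rho$ from \eqref{interp}, one factor at a time. Let $\sigma$ be a continuous automorphism of $\C_p$ which fixes $\mu_{p^\infty}$ and induces $\varphi$ on $D$. Through $\iota_\fq$ it defines an element of $G_K$ whose image in $\Gamma$ is $\rec_\fq p$. It fixes $G_\fq(\chi_n)$ and $e_\fq(\chi_n)$, and by Lemma \ref{damerell} it multiplies $\LL(\chi_n)$ by $\zeta_n^{a_\fq}$. Hence $f_\fq^\varphi(\lambda_n)=\zeta_n^{a_\fq}f_\fq(\lambda_n)$, and Lemma \ref{series}(i) yields
\begin{equation}\label{Fratio}
\mathcal F_\fq(\chi_n)^{-1}\prod_u\mathcal F_\fq(\chi_{n+1}^u)\sim\zeta_n^{a_\fq}.
\end{equation}

For $\zeta\neq1$, the factor $\iota_\fq e_\fq(\zeta^t)$ is the value at $\zeta-1$ of a nonzero series $1-\kappa(1+X)^{\pm a}$ with $\kappa\in\Z_p^\times$. This series is fixed by $\varphi$. By Lemma \ref{series}(i), the corresponding quotient of Euler factors is $\sim1$.

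At $\fpb$ the characters are unramified and the factors $G_{\fpb}$ equal $1$. Thus \eqref{Fratio} gives $\iota_{\fpb}\rho\sim\zeta_n^a$.

At $\fp$ the exponent $m$ in \eqref{G} is $n+1$ for $\chi_n$ and $n+2$ for each $\chi_{n+1}^u$. Hence
\[
G_\fp(\chi_n)^{-1}\prod_uG_\fp(\chi_{n+1}^u)=\zeta_n^{a_\fp}\,\kappa',
\]
where $\kappa'^{\,4p^2}\in K^\times$ by Lemma \ref{gauss}. This root of unity cancels the one in \eqref{Fratio}. We conclude that
\[
\iota_\fp\rho^{4p^2}\sim1\qquad\text{and}\qquad\iota_{\fpb}\rho^{4p^2}\sim\zeta_n^{4p^2a}.
\]
Corollary \ref{criterion} now gives the result.
\end{proof}

\begin{proposition}\label{plane}
There exist $C$ and $c_1$ such that, for all sufficiently large $n$, there are at least $p^{n-c_1}$ characters $\eta$ of $\Gamma/I_\fp$ of order dividing $p^n$ with the following property: $\LL(\chi_n\eta)$ is nonzero and is not a unit at some prime above a prime number $\ell\equiv\pm1\pmod{p^{n-C}}$.
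\end{proposition}

\begin{proof}
Let $C$ be the constant of Corollary \ref{criterion} for the element $-2a$. Apply Lemma \ref{series}(ii) to $\mathcal F_\fp$ and $\mathcal F_{\fpb}$, obtaining $g_\fp$, $g_{\fpb}$ and a common $c_0$. Let $\eta$ be a character of $\Gamma/I_\fp$ of order $p^e$, where $c_0\le e\le n-c_0$. Its conductor is $\fpb^{\,e+1}$. Put
\[
P(\eta)=\LL(\chi_n\eta)\LL(\chi_n\eta^{-1}).
\]
The characters $\chi_n\eta^{\pm1}$ are ramified at both $\fp$ and $\fpb$, so no Euler factors occur. From \eqref{G} and $\tau(\eta_{\fpb})\tau(\eta_{\fpb}^{-1})=p^{e+1}$ we obtain
\begin{align*}
G_\fp(\chi_n\eta)G_\fp(\chi_n\eta^{-1})&=G_\fp(\chi_n)^2,\\
G_{\fpb}(\chi_n\eta)G_{\fpb}(\chi_n\eta^{-1})&=\big(\psi(\fpb)^2\zeta_n^{2a}/p\big)^{e+1}.
\end{align*}
Consequently $P(\eta)\ne0$, and
\[
\iota_\fp P(\eta)\sim g_\fp(\lambda_n)^2\,\iota_\fp G_\fp(\chi_n)^{-2},\qquad
\iota_{\fpb}P(\eta)\sim g_{\fpb}(\lambda_n)^2\,\zeta_n^{-2a(e+1)}.
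\]

Take $e=n-c_0-1$. Let $\eta$ and $\eta'$ have orders $p^e$ and $p^{e+1}$, and put $\rho=P(\eta')/P(\eta)$. By Lemma \ref{damerell}, an automorphism $\sigma$ of $\Qb$ over $K(\zeta_n)$ multiplies both $P(\eta)$ and $P(\eta')$ by $\chi_n(\sigma)^2$. Hence $\rho\in K(\zeta_n)^\times$. Moreover $\iota_\fp\rho\sim1$ and $\iota_{\fpb}\rho\sim\zeta_n^{-2a}$. By Corollary \ref{criterion}, one of $\eta^{\pm1},\eta'^{\pm1}$ has the required property.

This holds for every choice of $\eta$ and $\eta'$. So, for at least one of the two orders, every pair of mutually inverse characters of that order contains a character with the required property. This gives at least $p^{e-1}(p-1)/2$ characters, and we may take $c_1=c_0+2$.
\end{proof}

\begin{theorem}\label{main}
There exists an integer $c$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] $\Sha(E/K_n)$ contains an element of prime order $\ell\equiv\pm1\pmod{p^{n-c}}$.
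\item[(b)] $\Sha(E/K(E[p^n]))$ contains a direct sum of $p^{n-c}$ cyclic groups, each of prime order congruent to $\pm1$ modulo $p^{n-c}$.
\end{enumerate}
In particular, $\varinjlim\Sha(E/K_n)$ and $\varinjlim\Sha(E/K(E[p^n]))$ have infinitely many nonzero primary components.
\end{theorem}

\begin{proof}
A prime $\ell\equiv\pm1\pmod{p^{n-C}}$ satisfies $\ell\ge p^{n-C}-1$. For large $n$ it therefore exceeds $6p|d_K|N\ff$, and Proposition \ref{sha} applies to it. It is also prime to the degrees of all the extensions involved, so the restriction maps are injective on $\ell$-primary components. Part (a) now follows from Proposition \ref{line}, applied with $n-1$ in place of $n$.

For (b), the field $L=K(E[p^{n+1}])$ contains the ray class field of $K$ modulo $p^{n+1}$. Hence it contains the fields cut out by the characters $\chi_n\eta$ of Proposition \ref{plane}. These fields are distinct. Indeed, if $\chi_n\eta'=(\chi_n\eta)^u$, then restriction to $I_\fp$ gives $u\equiv1\pmod{p^n}$, and so $\eta'=\eta$. By Proposition \ref{sha}, each character contributes an element of $\Sha(E/L)$ of prime order. Elements of the same order $\ell$ which come from different fields lie in the images of orthogonal idempotents of $\Z_\ell[\Gal(L/K)]$. Hence the sum of the corresponding cyclic groups is direct. Replacing $n+1$ by $n$ gives (b).

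The last assertion holds because the primes $\ell$ tend to infinity with $n$, and the elements constructed survive in the direct limits.
\end{proof}

\section{Cyclotomic $\Z_p$-extensions}

In this section $E$ is an arbitrary elliptic curve over $\Q$, with conductor $N$, newform $\sum a_me^{2\pi imz}$ and real period $\Omega^+$. For $x\in\Q$, let $\langle x\rangle$ be the real part of the modular symbol from $i\infty$ to $x$, divided by $\Omega^+$. These numbers are rational and have a common denominator $\delta$. For a prime $q\nmid N$ they satisfy the Hecke relation
\begin{equation}\label{hecke}
a_q\langle x\rangle=\langle qx\rangle+\sum_{i=0}^{q-1}\langle (x+i)/q\rangle .
\end{equation}
For an even primitive character $\chi$ of conductor $M$, put
\begin{equation}\label{birch}
S(\chi)=\sum_{b\bmod M}\chi(b)\langle b/M\rangle\in\delta^{-1}\Z[\chi].
\end{equation}
Up to sign, $S(\chi)$ is the product of $L(E,\overline\chi,1)/\Omega^+$ and the Gauss sum of $\chi$. See \cite[Chapter I]{MTT}.

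The supersingular case of the following lemma is the argument of Kurihara \cite{Ku}.

\begin{lemma}\label{valuation}
Let $\phi$ be a primitive character of odd order prime to $p$ and of conductor $M$, where $p\nmid2\delta MN$. Assume that $(a_p-\phi(p))(a_p-\overline\phi(p))S(\phi)$ is a unit at all primes above $p$. Let $\chi$ have order $p^n$ and conductor $p^{n+1}$, where $n\ge3$. Let $v$ be a valuation above $p$ with $v(\lambda_n)=1$. Then
\[
v(S(\phi\chi))\le p^{n-1}-p^{n-2}+p^{n-3}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb F$ be the residue field of $\Z[\phi]$ at $v$. For $n\geq0$ consider the Mazur-Tate element
\[
\theta_n=\sum_{b\in(\Z/Mp^{n+1})^\times}\phi(b)\langle b/Mp^{n+1}\rangle(1+T)^{(\log b)/p}\ \in\ \mathbb F[T]/(T^{p^n}).
\]
Relation \eqref{hecke} for $q=p$ gives, in characteristic $p$,
\begin{gather*}
\theta_0=(a_p-\phi(p)-\overline\phi(p))S(\phi),\\
\theta_1(0)=a_p\theta_0-(p-1)S(\phi)=(a_p-\phi(p))(a_p-\overline\phi(p))S(\phi),\\
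\theta_n\equiv a_p\theta_{n-1}-T^{p^{n-1}-p^{n-2}}\theta_{n-2}\pmod{T^{p^{n-1}}}\qquad(n\ge2).
\end{gather*}
Let $d_n$ be the order of vanishing of $\theta_n$ at $T=0$. If $p\nmid a_p$, then $d_n=0$ for $n\ge1$. If $p\mid a_p$, then $d_0=d_1=0$, since $\phi(p)$ has odd order. By induction, $d_n=p^{n-1}-p^{n-2}+d_{n-2}<p^{n-1}$ for $n\geq2$. In both cases $d_n$ satisfies the stated bound. Modulo $p$, the number $S(\phi\chi)$ is the value of $\theta_n$ at $T=\zeta-1$ for some $\zeta$ of order $p^n$. Since $d_n<v(p)$, its valuation is $d_n$.
\end{proof}

\begin{theorem}\label{cyclo}
Let $r$ be an odd prime of good reduction. For all but finitely many primes $p\equiv1\pmod r$ with $a_p\ne1$, there exist a real abelian field $F$ and an integer $c$ with the following property. Let $F_n$ be the $n$-th layer of the cyclotomic $\Z_p$-extension of $F$. For all sufficiently large $n$ there is a prime $\ell$ with $\ell^{p-1}\equiv1\pmod{p^{n-c}}$ such that
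\begin{enumerate}
\item[(a)] for some character $\chi$ of $\Gal(F_n/\Q)$, the number $S(\chi)$ is nonzero and divisible by a prime above $\ell$;
\item[(b)] if $E$ has complex multiplication, $\Sha(E/F_n)$ contains an element of order $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
The primes $\ell$ tend to infinity with $n$, so the assertions are invariant under isogeny. In the CM case we may thus assume that $E$ has multiplication by the maximal order of its CM field $K$.

\emph{Step 1: a character of $r$-power order.} By Rohrlich's theorem \cite{Ro}, $L(E,\chi,1)\ne0$ for all but finitely many $\chi$ of $r$-power conductor. Fix a character $\phi_0$ of $r$-power conductor and of $r$-power order at least $r^2$, with $S(\phi_0)S(\phi_0^r)\ne0$. We discard the primes $p<11$, those dividing $\delta N$, and those above which $S(\phi_0)$ or $S(\phi_0^r)$ fails to be a unit. If $E$ has no complex multiplication, we also discard the finitely many $p$ for which the Galois representation on $E[p]$ is not surjective \cite{Se}.

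If $\phi_0(p)\ne1$, the roots of unity $\phi_0(p)$ and $\phi_0^r(p)$ have different orders, and at most one of these is the order of $a_p$ modulo $p$. If $\phi_0(p)=1$, then $a_p\not\equiv\phi_0(p)\pmod p$ by the Hasse bound. So some $\phi\in\{\phi_0,\phi_0^r\}$ satisfies the hypothesis of Lemma \ref{valuation}.

\emph{Step 2: an auxiliary prime.} Let $\xi$ be a root of unity of order $p+1$ if $E$ has complex multiplication and $p$ is inert in $K$, and of order $p-1$ otherwise. Let $\nu$ be a root of unity of order $r$. Put $s=\xi+\xi^{-1}$ and $k=\Q(s,\nu)$. The prime $p$ splits completely in $k$ and does not divide $[k:\Q]$. Also $s\notin\Q$, since $p\ge11$. For $v\mid p$ write $s_v=\iota_vs$ and $\nu_v=\iota_v\nu$, and fix one such place $w$. We claim that there is a prime $q\nmid Nrp$ with
\[
q\equiv1+p\pmod{p^2},\qquad\phi(q)=\nu,\qquad a_q\equiv s_w\pmod p .
\]
By Chebotarev's theorem it suffices to find an element of $G_\Q$ with the corresponding properties. In the non-CM case, first satisfy the two abelian conditions. Then adjust the trace by the commutator subgroup, which maps onto $\mathrm{SL}_2(\mathbb F_p)$. In the CM case, first choose an element of $G_K$ on which $\phi$ takes the value $\nu$. The inertia groups of $K$ above $p$ lie in the kernel of $\phi$, and together they act on $E[p^2]$ through the full group $(\OK/p^2)^\times$. By the choice of $\xi$, this group contains an element of norm $1+p$ and of trace congruent to $s_w$ modulo $p$. This proves the claim.

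Let $\eta$ be a character of conductor $q$ and order $p$, and let $F$ be the field cut out by $\phi$ and $\eta$. For the rest of the proof, $\chi_n$ denotes the Dirichlet character of conductor $p^{n+1}$ and order $p^n$ with $\chi_n(q)=\zeta_n$.

\emph{Step 3: a congruence.} The nonzero values of $\eta$ are congruent to $1$ modulo $\lambda_1$. Hence \eqref{hecke} gives, at every prime above $p$,
\[
S(\phi\chi_n\eta)\equiv\big(a_q-\nu\zeta_n-\nu^{-1}\zeta_n^{-1}\big)S(\phi\chi_n)\pmod{\lambda_1}.
\]
Put $\rho=S(\phi\chi_n\eta)/S(\phi\chi_n)$. By Lemma \ref{valuation}, for any fixed $C$ and all large $n$,
\begin{equation}\label{euler}
\rho\equiv a_q-\nu\zeta_n-\nu^{-1}\zeta_n^{-1}\pmod{\lambda_n^C}
\end{equation}
at every prime above $p$. The right side is a unit there, since $\xi$ and $\nu$ have different orders, both prime to $p$. In particular $\rho\ne0$.

Write $f_{y,z}(X)=1-yzX+z^2X^2$. The number
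\[
\epsilon=-\nu^{-1}\zeta_n^{-1}f_{s,\nu}(\zeta_n)=-\nu^{-1}\zeta_n^{-1}(1-\xi\nu\zeta_n)(1-\xi^{-1}\nu\zeta_n)
\]
is a global unit of $k(\zeta_n)$, because the orders of $\xi^{\pm1}\nu\zeta_n$ are not prime powers. Let $k'$ be the field obtained from $k$ by adjoining the values of $\phi$, and let $d=[k':k]$. Let $x$ be the norm of $\rho/\epsilon$ from $k'(\zeta_n)$ to $k(\zeta_n)$. By \eqref{euler},
\begin{equation}\label{approx}
\iota_vx\sim\big(f_{s_w,\nu_v}(\zeta_n)/f_{s_v,\nu_v}(\zeta_n)\big)^d\qquad\text{for all }v\mid p .
\end{equation}
In particular, $\iota_wx\sim1$.

\emph{Step 4: reciprocity.} Let $\beta\in k$ generate a positive power of the prime $w$. Since $\nu^p=\nu$ and $\xi^p=\xi^{\pm1}$, the polynomials in \eqref{approx} satisfy the hypotheses of Lemma \ref{local}(iii). Moreover,
\[
\frac{f'_{y,z}(1)}{f_{y,z}(1)}=1-\frac{1-z^2}{1-yz+z^2}.
\]
The place $w$ contributes nothing, and $\beta$ is a unit at the other places. Therefore, for $C\ge p^{2j}$ and $n$ large, $\sum_{v\mid p}[\iota_vx,\iota_v\beta]$ is the class modulo $p^j$ of $\pm d(1-\frac1p)\Lambda$, where
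\[
\Lambda=\sum_{v\ne w}\left(\frac{1-\nu_v^2}{1-s_v\nu_v+\nu_v^2}-\frac{1-\nu_v^2}{1-s_w\nu_v+\nu_v^2}\right)\log\iota_v\beta .
\]
The coefficients are algebraic. They are not all zero, since $\nu_v^2\ne1$ and $s_v\ne s_w$ for some $v$. The $p$-adic units $\iota_v\beta$, $v\ne w$, are the images under $\iota_w$ of conjugates of $\beta$ which generate powers of distinct primes. Hence they are multiplicatively independent. By Brumer's $p$-adic version of Baker's theorem \cite{Br}, their logarithms are linearly independent over $\Qb$. Thus $\Lambda\ne0$.

Since $\Lambda$ does not depend on $n$, we can fix $j$ such that the sum of the symbols is nonzero, and then take $C=p^{2j}$. For all large $n$, Proposition \ref{global} gives a prime $\fl\mid\ell$ with $\ord_\fl x\ne0$ and $\ell^{[k:\Q]}\equiv1\pmod{p^{n-j+1}}$. As $p\nmid[k:\Q]$, we get $\ell^{p-1}\equiv1\pmod{p^{n-j+1}}$. Since $\epsilon$ is a unit and $\ell\nmid\delta$ for large $n$, part (a) holds with $\chi=\phi\chi_n$ or $\chi=\phi\chi_n\eta$.

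\emph{Step 5: the CM case.} The primes dividing $d_K$ divide $N$. So the restriction $\chi_K$ of $\chi$ to $G_K$ has order prime to $d_K$ and conductor prime to $\ff$. Lemma \ref{damerell} and Proposition \ref{sha} do not use the splitting of $p$, and so they apply to $\chi_K$. We have $L(E,\overline\chi,1)=L(\overline{\psi\chi_K},1)$ and $\Omega/\Omega^+\in K^\times$. Hence $S(\chi)/\LL(\chi_K)$ is a unit outside a finite set of rational primes which is independent of $n$. For large $n$, Proposition \ref{sha} gives $\Sha(E/KF_n)[\ell]\ne0$. This group is the direct sum of $\Sha(E/F_n)[\ell]$ and $\Sha(E'/F_n)[\ell]$, where $E'$ is the quadratic twist of $E$ by $K$. The curves $E$ and $E'$ are isogenous over $\Q$, so the two summands are isomorphic for large $\ell$. This proves (b).
\end{proof}

\begin{remarks}
(a) Complex multiplication is needed in Theorem \ref{cyclo}(b) only because we rely on \eqref{bsd}. We cannot control the reduction type of $E$ at $\ell$, so results on the Birch and Swinnerton-Dyer formula which are restricted to ordinary primes would not suffice.

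(b) The proof of Proposition \ref{line} uses the fact that $K_\infty$ is ramified at exactly one prime above $p$. At a ramified prime the Gauss sum cancels the root of unity in \eqref{Fratio}. Thus the argument says nothing about the anticyclotomic $\Z_p$-extension of $K$. For the cyclotomic $\Z_p$-extension we do not know how to dispense with the auxiliary field $F$.
\end{remarks}

\end{document}
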